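\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathrm A}
\newcommand{\C}{\mathrm C}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\Cs}{\mathbb C^{\ast}}
\newcommand{\dup}{\mathrm d}
\newcommand{\D}{\,\mathrm D}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bzero}{\boldsymbol 0}
\newcommand{\zar}[1]{z^{(#1)}}
\newcommand{\Dv}{\Delta_{\mathrm S}^{(\mathrm v)}}
\newcommand{\De}{\Delta_{\mathrm S}^{(\mathrm e)}}
\newcommand{\Part}{\mathscr P}
\newcommand{\Ri}{R^{\ast}}

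\begin{document}

\title{Elliptic Selberg integrals of types $\A_n$ and $\C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the elliptic $\A_n$ Selberg integral of Albion, Rains and Warnaar
from increasing to arbitrary unimodal dimension vectors, and prove two elliptic
Selberg integrals of type $\C_n$. This gives one evaluation for each family of
infinite-dimensional multiplicity-free highest weight modules of a simple Lie
algebra. We also prove an $\A_n$ transformation formula with eight parameters
at every vertex and no condition on the dimensions, and AFLT-type
generalisations of both $\A_n$ results.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's integral \cite{Selberg} expresses
\[
\int_{[0,1]^k}\prod_{i=1}^k x_i^{\alpha-1}(1-x_i)^{\beta-1}
\prod_{1\leq i<l\leq k}|x_i-x_l|^{2\gamma}\,\dup x_1\cdots\dup x_k
\]
as a product of gamma functions. It has been lifted to the elliptic level and
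extended from $\A_1$ to $\A_n$, and Albion, Rains and Warnaar \cite{ARW}
achieved both at once. Their integral has $k_r$ variables at the $r$th vertex
of the Dynkin diagram and requires $k_1\leq\dots\leq k_n$. The aim of this
paper is to remove this requirement, to find the counterpart for $\C_n$, and to
pass from an evaluation to a transformation. We begin by recalling the two
earlier extensions.

Throughout, $p,q,t,c$ are nonzero complex numbers of modulus less than $1$ with
\[
pq=tc^2 .
\]
Let $(x;p,q):=\prod_{i,l\geq0}(1-p^iq^lx)$ and let
$\Gamma(x):=(pq/x;p,q)/(x;p,q)$ be the elliptic gamma function, so that
$\Gamma(x)\Gamma(pq/x)=1$. Several arguments denote a product, as do the signs
$\pm$. A tuple inside an argument denotes a product over its entries. Thus
\[
\Gamma(cz^{\pm}w^{\pm})=\prod_{i,l}
\Gamma(cz_iw_l,cz_i/w_l,cw_l/z_i,c/z_iw_l),\qquad
\Gamma(\ba/\bb)=\prod_{i,l}\Gamma(a_i/b_l).
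\]
The product of the entries of a tuple $\ba$ is written $A$. For $m\geq0$ put
\[
\Gamma_m(x):=\prod_{i=1}^m\Gamma(t^{i-1}x),\qquad
\Gamma_{-m}(x):=\prod_{i=1}^m\frac1{\Gamma(t^{-i}x)},
\]
and for $m\in\mathbb Z$ put $G_m(\ba):=\prod_{i<l}\Gamma_m(a_ia_l)$.
Note that $\Gamma_m(t)=0$ for $m<0$. For $z=(z_1,\dots,z_k)$ the vertex and
edge densities of \cite{ARW} are
\begin{align*}
\Dv(z;\ba;t)&:=\frac{(p;p)_\infty^k(q;q)_\infty^k}{2^kk!(2\pi\mathrm i)^k}
\prod_{i<l}\frac{\Gamma(tz_i^{\pm}z_l^{\pm})}{\Gamma(z_i^{\pm}z_l^{\pm})}
\prod_{i=1}^k\frac{\Gamma(t)\Gamma(\ba z_i^{\pm})}{\Gamma(z_i^{\pm2})},\\
\De(z;w;c)&:=\Gamma(cz^{\pm}w^{\pm}).
\end{align*}
If $\ba$ has six entries and $t^{2k-2}A=pq$, then
\[
\int\Dv(z;\ba;t)\,\frac{\dup z}{z}=\Gamma_k(t)\,G_k(\ba).
\]
This elliptic Selberg integral is due to Spiridonov \cite{Spiridonov} for
$k=1$. The general case is a theorem of Rains \cite{Rains10}, following a
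conjecture of van Diejen and Spiridonov \cite{vDS}.

In the $\A_n$ Selberg integral of Tarasov and Varchenko \cite{TV} ($n=2$) and
Warnaar \cite{W09}, the $r$th vertex carries its own exponent $\beta_r$, and
$\beta_1=\dots=\beta_{n-1}=1$. In the framework of Mukhin and Varchenko
\cite{MV} the $\beta_r$ encode a highest weight $\nu$, here a multiple of the
fundamental weight $\omega_n$. A product formula is expected because all weight
spaces of the simple module $L(\nu)$ are one-dimensional. Benkart, Britten and
Lemire \cite{BBL} classified the infinite-dimensional $L(\nu)$ with this
property. They occur only in types $\A$ and $\C$, with highest weights of the
form
\begin{equation}\label{weights}
\A_n:\ b\,\omega_j-(b+1)\omega_{j-1}\quad(1\leq j\leq n+1),\qquad
\C_n:\ \varepsilon\omega_{n-1}-(\varepsilon+\tfrac12)\omega_n
\quad(\varepsilon=0,1),
\end{equation}
where $\omega_0=\omega_{n+1}=0$. Let $\alpha_r$ be the simple roots and
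$k_r\geq0$. In type $\A_n$ with $b$ generic, $\nu-\sum_rk_r\alpha_r$ is a
weight of $L(\nu)$ if and only if
\begin{equation}\label{unimodal}
k_1\leq\dots\leq k_{j-1}\quad\text{and}\quad k_j\geq\dots\geq k_n .
\end{equation}
In type $\C_n$ the condition is
$k_1\leq\dots\leq k_{n-1}\leq2k_n+\varepsilon$.

The elliptic integral of \cite{ARW} belongs to $j=n+1$. Up to an integer shift
of the exponents, the case $n=j=2$ corresponds to Warnaar's non-elliptic
$\mathfrak{sl}_3$ integral with $\beta_1+\beta_2=\gamma+1$ \cite{W10}; see also
the companion integral in \cite[Section~4]{ARW21}. We know of no earlier
elliptic evaluation for $2\leq j\leq n$ or for $\C_n$. Our first two theorems
provide one for every entry of \eqref{weights}. The classification serves as a
guide and is not used in the proofs.

Let $k_1,\dots,k_n$ be arbitrary nonnegative integers, $k_0=k_{n+1}:=0$,
\[
m_r:=k_r-k_{r-1}\quad(1\leq r\leq n+1),
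\]
and let $\zar r$ be a $k_r$-tuple of variables. For tuples
$\ba_1,\dots,\ba_{n+1}$ of nonzero complex numbers define
\begin{equation}\label{S}
S(\ba_1,\dots,\ba_{n+1}):=\int\prod_{r=1}^n\Dv(\zar r;\ba_r,tc/\ba_{r+1};t)
\prod_{r=1}^{n-1}\De(\zar r;\zar{r+1};c)
\prod_{r=1}^n\frac{\dup\zar r}{\zar r}.
\end{equation}
The tuple $\ba_r$ sits on the edge between the vertices $r-1$ and $r$.

\begin{theorem}[Elliptic $\A_n$ Selberg integrals]\label{ThmA}
Let $n\geq1$ and $1\leq j\leq n+1$. Let $\ba_j$ be a quadruple and the other
$\ba_r$ pairs, such that for some $d\in\Cs$
\begin{equation}\label{balA}
t^{m_r-1}A_r=\begin{cases}c^{2(r-j+1)}d^2&\text{if }r<j,\\
pq\,d^2&\text{if }r=j,\\ c^{2(r-j)}d^2&\text{if }r>j.\end{cases}
\end{equation}
Then
\begin{align}\label{evalA}
S(\ba_1,\dots,\ba_{n+1})=\prod_{r=1}^{n+1}G_{m_r}(\ba_r)
&\prod_{r=1}^{j-1}\bigg(\Gamma_{m_r}(t)
\prod_{s=r+1}^{n+1}\Gamma_{m_r}(tc^{s-r}\ba_r/\ba_s)\bigg)\\
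\times&\prod_{s=j+1}^{n+1}\bigg(\Gamma_{-m_s}(t)
\prod_{r=j}^{s-1}\Gamma_{-m_s}(tc^{s-r}\ba_r/\ba_s)\bigg).\notag
\end{align}
In particular, the integral vanishes identically if and only if
\eqref{unimodal} fails.
\end{theorem}

The contours separate the sequences of poles tending to zero from those tending
to infinity. They are specified in Section~\ref{Sec_contours}. They exist on a
nonempty open set of parameters, and elsewhere the integrals are defined by
meromorphic continuation.

For $j=n+1$, $\ba_r=c^{r-n}(t_{2r-1},t_{2r})$ and
$tc/\ba_{n+1}=(t_{2n+1},\dots,t_{2n+4})$, formula \eqref{evalA} is
\cite[Theorem~1.1]{ARW}. Every unimodal dimension vector satisfies
\eqref{unimodal} for some $j$. For every $j$ there are $n+4$ free parameters
besides $p,q,t$, as in \cite{ARW}.

In type $\C_n$ the long root carries a Selberg density with $t^2$ in place of
$t$. We fix a branch of $t^{1/2}$.

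\begin{theorem}[Elliptic $\C_n$ Selberg integrals]\label{ThmC}
Let $n\geq2$, $\varepsilon\in\{0,1\}$ and $v\in\Cs$, and redefine
$m_n:=2k_n+\varepsilon-k_{n-1}$. Let $\ba_1,\dots,\ba_n$ be pairs such that
$t^{m_r-2}A_r=-c^{2r-2n+1}$, and set $\bb_r:=c^{n-r}\ba_r$. Then
\begin{align}\label{evalC}
&\int\prod_{r=1}^{n-1}\Dv(\zar r;\ba_r,tc/\ba_{r+1};t)\cdot
\Dv\big(\zar n;t^{1/2}\ba_n,t^{-1/2}\ba_n,t^{\varepsilon+1/2}v^{\pm};t^2\big)\\
&\qquad\times\prod_{r=1}^{n-2}\De(\zar r;\zar{r+1};c)\cdot
\De(\zar{n-1};\zar n;ct^{-1/2})\,\De(\zar{n-1};v;c)^{\varepsilon}
\prod_{r=1}^n\frac{\dup\zar r}{\zar r}\notag\\
&\quad=\Gamma(t,\ba_nv^{\pm})^{-\varepsilon}
\prod_{r=1}^n\bigg(\Gamma_{m_r}(t,A_r,-ct^{1-m_r},\bb_rv^{\pm})
\prod_{b\in\bb_r}\,\prod_{1\leq i<l\leq m_r}\Gamma(t^{i+l-3}b^2)\bigg)\notag\\
&\qquad\times\prod_{1\leq r<s\leq n}
\Gamma_{m_r}(t\bb_r/\bb_s,\bb_r\bb_s/t).\notag
\end{align}
\end{theorem}

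Our third theorem puts a quadruple on every edge of the $\A_n$ diagram.

\begin{theorem}[Elliptic $\A_n$ Selberg transformation]\label{ThmT}
Let $\ba_1,\dots,\ba_{n+1}$ be quadruples and $d\in\Cs$, such that
$t^{m_r-1}A_r=pq\,d^2$ for $1\leq r\leq n+1$. Then
\[
S(\ba_1,\dots,\ba_{n+1})=S(\ba_1/d,\dots,\ba_{n+1}/d)
\prod_{r=1}^{n+1}G_{m_r}(\ba_r).
\]
\end{theorem}

For $n=1$ this is the transformation behind Rains' $W(E_7)$ symmetry
\cite[Theorem~9.7]{Rains10}. In general there are $3n+4$ free parameters. The
integral of \cite{ARW} is a special case of the left-hand side: append
$c^{n-r}(u,pq/u)$ to the pair $\ba_r$ for $r\leq n$, and the new gamma
functions cancel.

The integral of \cite{ARW} remains a product when two interpolation functions
are inserted. In Section~\ref{Sec_proofs} we generalise Theorems~\ref{ThmA}
and~\ref{ThmT} in the same way.

As in \cite{ARW}, our main tool is Rains' interpolation kernel \cite{Rains18},
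and the recursion that removes edges carrying a pair is taken from \cite{ARW}.
The additional ingredient in type $\A$ is Theorem~\ref{key}, which treats an
edge carrying a quadruple between vertices of any two dimensions. The idea of
moving the kernel through a diagram one edge at a time is known in quantum
field theory \cite{HPS}. In type $\C$ we use Rains' evaluation of the
Littlewood kernel, together with an odd-dimensional version of it.

Section~\ref{Sec_prelim} fixes notation and discusses contours.
Section~\ref{Sec_kernel} contains the identities for the kernel, and
Section~\ref{Sec_proofs} the generalisations and the proofs of the main
theorems.

\section{Elliptic preliminaries}\label{Sec_prelim}

Apart from the stated relations, parameters are in generic position.

\subsection{Partitions}
Let $\Part$ be the set of partitions and $\Part_k$ the subset of those with at
most $k$ parts. For $\bla=(\lambda^{(1)},\lambda^{(2)})\in\Part_k^2$ put
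\[
\langle\bla\rangle_k:=
\big(p^{\lambda^{(1)}_i}q^{\lambda^{(2)}_i}t^{k-i}\big)_{1\leq i\leq k},
\qquad N(\bla):=\sum_i\lambda^{(1)}_i\lambda^{(2)}_i .
\]
With $\theta_p(x):=(x;p)_\infty(p/x;p)_\infty$, define for $\bla\in\Part^2$
\[
C^0_{\bla}(x):=\prod_{(i,l)\in\lambda^{(1)}}\!\theta_q(xp^{l-1}t^{1-i})
\prod_{(i,l)\in\lambda^{(2)}}\!\theta_p(xq^{l-1}t^{1-i}),\qquad
\Delta^0_{\bla}(a|b):=\frac{C^0_{\bla}(b)}{C^0_{\bla}(pqa/b)}.
\]
A tuple in place of $b$ again denotes a product. If $t^{k-1}ab=f^2$ and
$x_{\bla}:=a\langle\bla\rangle_k/f$, the difference equations of $\Gamma$ give
(see \cite[Section~2.2]{ARW})
\begin{equation}\label{GammaDelta}
\frac{\Gamma(\xi x_{\bla}^{\pm})}{\Gamma(\xi x_{\bzero}^{\pm})}
=(pq/\xi^2)^{N(\bla)}\,\Delta^0_{\bla}(t^{k-1}a/b\,|\,t^{k-1}a\xi/f).
\end{equation}

\subsection{The Selberg densities}
The reflection formula implies, for all $m\in\mathbb Z$,
\begin{equation}\label{refl}
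\Gamma_{-m}(x)=\Gamma_m(pqt/x),\qquad
\Gamma_m(x)\Gamma_m(y)=1\ \text{ if }t^{m-1}xy=pq .
\end{equation}
For $m\geq0$ let $[m]:=(1,t,\dots,t^{m-1})$. Since
$\Gamma(cx)\Gamma(ct/x)=1$, we have the telescoping product
\begin{equation}\label{tele}
\Gamma\big(c\xi^{\pm}(b[m])^{\pm}\big)
=\Gamma(cb\xi^{\pm})/\Gamma(cbt^m\xi^{\pm}).
\end{equation}
For a pair $\ba$ with $t^{m-1}A=f^2$ put $\sigma(\ba,f):=a_1[m]/f$. Its
reciprocals form $a_2[m]/f$, so $\sigma=\sigma(\ba,f)$ satisfies
\begin{equation}\label{sigma}
\Gamma(\xi\sigma^{\pm})=\Gamma_m(\xi\ba/f),\qquad
\Gamma(c\xi^{\pm}\sigma^{\pm})=\Gamma(c\xi^{\pm}\ba/f).
\end{equation}
We write
\[
\D z:=\Dv(z;\text{--};t)\frac{\dup z}z,\qquad
Q(z;w;\ba):=\Gamma(tcz^{\pm}/\ba)\,\Gamma(cz^{\pm}w^{\pm})\,\Gamma(\ba w^{\pm}).
\]
With $\zar0$ and $\zar{n+1}$ empty, \eqref{S} becomes
\[
S(\ba_1,\dots,\ba_{n+1})=\int\prod_{r=1}^{n+1}Q(\zar{r-1};\zar r;\ba_r)
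\D\zar1\cdots\D\zar n .
\]
We have $Q(z;w;\ba)=Q(w;z;tc/\ba)$ and $G_m(\ba)=G_{-m}(tc/\ba)$. Reading the
diagram backwards therefore replaces $(\ba_r,m_r)$ by $(tc/\ba_r,-m_r)$. We
call this \emph{reversal}. It preserves \eqref{balA}, with $(j,d)$ replaced by
$(n+2-j,1/d)$.

\subsection{Contours}\label{Sec_contours}
A \emph{curve} is a positively oriented
$C=\{\mathrm e^{h(\theta)+\mathrm i\theta}\}$, where $h$ is real, smooth, odd
and $2\pi$-periodic. Then $C=C^{-1}$, and $\tau C$ lies inside $C$ for
$0<\tau<1$. The unit circle is denoted by $\T$. All our integrands have the
form
\begin{equation}\label{standard}
F(z_1,\dots,z_N)\Big/\Big(\prod_{(b,i)}(bz_i^{\pm};p,q)
\prod_{(s,i,l)}(sz_i^{\pm}z_l^{\pm};p,q)\Big).
\end{equation}
Here the products are finite, each $b$ and $s$ is a monomial in the parameters,
and $F$ is meromorphic with poles that do not depend on $z\in(\Cs)^N$. We call
the $b$ \emph{points} and the $s$ \emph{couplings}. A product of curves
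$C_1\times\dots\times C_N$ is \emph{admissible} if, for all factors in
\eqref{standard}, the sets $p^{\mathbb N_0}q^{\mathbb N_0}b$ and
$p^{\mathbb N_0}q^{\mathbb N_0}sC_l$ lie inside $C_i$, and
$p^{\mathbb N_0}q^{\mathbb N_0}sC_i$ lies inside $C_l$. This is an open
condition on the parameters. In \eqref{S} the points at vertex $r$ are
$\ba_r$ and $tc/\ba_{r+1}$, and the couplings are $t$ and $c$.

\begin{lemma}\label{contour}
\textup{(i)} Let the parameters range over a connected complex manifold $V$,
and suppose that an admissible contour exists somewhere on $V$. Then the
integrals of \eqref{standard} over admissible contours are the values of a
single meromorphic function on $V$.

\textup{(ii)} Suppose that $p$, $q$ and all couplings lie in $(0,1)$, and that
no product of two points, equal or not, lies in $[1,\infty)$. Then $C^N$ is
admissible for some curve $C$.
\end{lemma}

\begin{proof}
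(i) Regard the points and couplings in the denominator of \eqref{standard} as
additional independent variables. When they have modulus less than $1$,
integrate over $\T^N$. By \cite[Section~10]{Rains10} the result extends to a
function $J$ that is meromorphic for all values of the variables. Now take an
admissible contour and multiply all points and couplings by $\tau\in(0,1]$. The
contour stays admissible, so its integral is holomorphic in the additional
variables near this path. For small $\tau$ we may shrink each $h$ to zero
without meeting a pole. The integral thus agrees with $J$ near the whole path.
Restricting $J$ to $V$ proves (i).

(ii) Let $M(\theta)$ be the maximum of $\log|b|$ over the points of argument
$\theta$. We need an odd $h$ with $M(\theta)<h(\theta)<-M(-\theta)$. This
constrains $h$ at finitely many angles, and the hypothesis says that
$M(\theta)+M(-\theta)<0$.
\end{proof}

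All our parameter spaces are connected. It therefore suffices to prove an
identity near one choice of parameters. It then holds for all admissible
contours, wherever the factors involved are finite. Variables of an outer
integration count as parameters of an inner one.

\section{Elliptic interpolation functions and the interpolation kernel}
\label{Sec_kernel}

\subsection{The elliptic interpolation kernel}
For $x,y\in(\Cs)^k$ let $\K_f(x;y)=\K_f(x;y;t;p,q)$ be the interpolation kernel
of \cite[Section~3]{Rains18}; see also \cite[Section~3.2]{ARW}. It is
meromorphic, equals $1$ for $k=0$, and is invariant under $x\leftrightarrow y$
and under permutations and inversions of the $x_i$. For generic $f,t,p,q$ the
function
\[
\K_f(x;y)\prod_{i,l}(fx_i^{\pm}y_l^{\pm};p,q)
\prod_{i<l}(c^2x_i^{\pm}x_l^{\pm};p,q)(c^2y_i^{\pm}y_l^{\pm};p,q)
\]
is holomorphic in $x$ and $y$. This determines the points and couplings that a
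kernel contributes to an integrand. Moreover,
\begin{equation}\label{Kc}
\K_c(x;y)=\Gamma(cx^{\pm}y^{\pm}).
\end{equation}
We quote the following theorem of Rains from \cite[Theorem~3.1]{ARW}.

\begin{theorem}\label{Rains}
Let $x$ have $k+m$ entries, $m\geq0$, and let $y,z$ have $k$ entries. Then
\begin{multline*}
\int\K_f(x;z,b[m])\K_g(z;y)\,\Gamma(t^mbz^{\pm},pqz^{\pm}/bf^2g^2)\D z\\
=\K_{fg}(x;y,bg[m])\,\frac{\Gamma_m(t^{1-m}f^2g^2)}{\Gamma_m(t^{1-m}f^2)}\,
\frac{\Gamma(bfx^{\pm},t^mbgy^{\pm})}{\Gamma(bfg^2x^{\pm},bf^2gy^{\pm})}.
\end{multline*}
\end{theorem}

The case $m=0$ is the braid relation: for a pair $\bu$ with $u_1u_2f^2g^2=pq$,
\begin{equation}\label{braid}
\int\K_f(x;z)\K_g(z;y)\Gamma(\bu z^{\pm})\D z
=\K_{fg}(x;y)\,\Gamma(f\bu x^{\pm},g\bu y^{\pm}).
\end{equation}

\begin{corollary}\label{pair}
Let $x,z$ have $k$ entries, let $w$ have $\ell$ entries, and put $m:=\ell-k$.
Let $\ba$ be a pair with $t^{m-1}A=f^2$. If $m\geq0$ and
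$\sigma:=\sigma(\ba,f)$, then
\begin{gather}
\int\K_{f/c}(x;z)Q(z;w;\ba)\D z
=\Gamma_m(t,A)\,\Gamma(tfx^{\pm}/\ba)\,\K_f(w;x,\sigma),\label{E1}\\
Q(x;w;\ba)=\Gamma_m(t,A)\int\K_{c/f}(x;z)\K_f(w;z,\sigma)
\Gamma(tfz^{\pm}/\ba)\D z.\label{E2}
\end{gather}
If $m<0$, the left-hand side of \eqref{E1} vanishes.
\end{corollary}

\begin{proof}
For \eqref{E1}, which is \cite[Corollary~3.2]{ARW}, replace $(f,g,b)$ in
Theorem~\ref{Rains} by $(c,f/c,ca_1/f^2)$. For \eqref{E2} replace it by
$(f,c/f,a_1/f)$. In both cases simplify by \eqref{Kc}, \eqref{tele} and
$\Gamma_m(t^{1-m}c^2)\Gamma_m(t)=1$.

Let $m=-M<0$, $\bu:=tc/\ba$, $g:=f/c$ and $X:=(w,u_1[M]/c)$. By \eqref{Kc} and
\eqref{tele}, the left-hand side of \eqref{E1} is
\[
\Gamma(\ba w^{\pm})\int\K_g(x;z)\K_c(z;X)\,
\Gamma(t^Mu_1z^{\pm},u_2z^{\pm})\D z,
\]
and $t^Mu_1u_2c^2g^2=pq$. Fix $t\in(0,1)$, generic $\bu,x,w$, and a curve
enclosing $\bu$ and $gx^{\pm}$. For small $p,q>0$ it is admissible for both
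forms of the integral. Now apply \eqref{braid}. All factors on the right are
finite, and $\Gamma(ct^Mu_1X^{\pm})$ contains $\Gamma(tc^2)=\Gamma(pq)=0$.
\end{proof}

The case $m=1$ of \eqref{E1} is a branching rule:
\begin{equation}\label{branch}
\K_f(w;x,\xi)=\frac{\Gamma(f\xi^{\pm}w^{\pm})}{\Gamma(t,f^2,t\xi^{\pm}x^{\pm})}
\int\K_{f/c}(x;z)\,\Gamma(tc\xi^{\pm}z^{\pm}/f,cz^{\pm}w^{\pm})\D z .
\end{equation}
We note two consequences. First, let $p,q,t,c\in(0,1)$ and
$f^2\notin(0,\infty)$. Lemma~\ref{contour}(ii) gives a contour for generic
$w,x,\xi$. By induction on $k$, no pole of the kernel that is independent of
its two arguments passes through such parameters. We may therefore specialise
$f^2=-tc^{2i+1}$ with $i\in\mathbb Z$, as we shall do in type $\C$.

Second, replace $w$ by $(w,u)$ in \eqref{branch} and let $\xi\to1/fu$. In the
integrand $\Gamma(tcuz^{\pm})$ cancels $\Gamma(cz^{\pm}/u)$. The remaining
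integral is \eqref{braid} for the pair $(cu,tc/f^2u)$. This gives
\begin{equation}\label{residue}
\lim_{\xi\to1/fu}\frac{\K_f(w,u;x,\xi)}{\Gamma(fu^{\pm}\xi^{\pm})}
=\frac{\K_f(w;x)}{\Gamma(t,f^2)}\,
\frac{\Gamma(w^{\pm}/u,fux^{\pm})}{\Gamma(tw^{\pm}/u,tfux^{\pm})}.
\end{equation}
(One may use the contour $\T^k$ when $u,w,x$ have modulus $1$ and
$|tc|<|f|^2<|c|^2$.)

We now come to the key result, which concerns an edge carrying a quadruple.

\begin{theorem}\label{key}
Let $k,\ell\geq0$ and $m:=\ell-k$. Let $x,z$ have $k$ entries and $y,w$ have
$\ell$ entries. If $\ba$ is a quadruple with $t^{m-1}A=pq\,d^2$, then
\begin{align}
\iint\K_d(x;z)Q(z;w;\ba)\K_{1/d}(w;y)\D z\D w&=G_m(\ba)\,Q(x;y;\ba/d),
\label{key1}\\
\int\K_d(x;z)Q(z;w;\ba)\D z&=G_m(\ba)\int Q(x;y;\ba/d)\K_d(y;w)\D y.
\label{key2}
\end{align}
\end{theorem}

For $k=\ell$, \eqref{key2} is a case of the commutation relation in
\cite[Section~3]{Rains18}. For $d=c$ it is van de Bult's transformation
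\cite[Theorem~3.1]{vdB}.

\begin{proof}
Suppose first that $m\geq0$. Put $\ba':=(a_1,a_2)$, $\ba'':=(a_3,a_4)$,
$\bu':=tc/\ba'$ and $\bu'':=tc/\ba''$. Choose $e$ with $t^{m-1}A'=c^2e^2$.
The products of the entries of $\bu'$, $\bu''$ and $\ba''$ are then
\[
U'=t^{m+1}/e^2,\qquad U''=pq\,e^2/d^2,\qquad A''=td^2/e^2 .
\]
Let $\sigma:=\sigma(\ba',ce)$ and $P:=\Gamma_m(\ba'\ba'')$. By \eqref{sigma}
and \eqref{refl},
\begin{equation}\label{P}
P=\Gamma(ce\ba''\sigma^{\pm})=\frac1{\Gamma(\bu''\sigma^{\pm}/e)},\qquad
G_m(\ba)=P\,\frac{\Gamma_m(t,A')}{\Gamma_m(t,A'/d^2)}.
\end{equation}
Let $s$ be a further $k$-tuple of variables. The braid relation for the pair
$\bu''/e$ reads
\[
\K_d(x;z)\Gamma(\bu''z^{\pm})=\Gamma(d\bu''x^{\pm})
\int\K_{d/e}(x;s)\K_e(s;z)\Gamma(\bu''s^{\pm}/e)\D s .
\]
Multiply by $Q(z;w;\ba')\Gamma(\ba''w^{\pm})$ and integrate over $z$, using
\eqref{E1} with $f=ce$. We obtain
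\begin{multline}\label{step1}
\int\K_d(x;z)Q(z;w;\ba)\D z=\Gamma_m(t,A')\,\Gamma(d\bu''x^{\pm},\ba''w^{\pm})\\
\times\int\K_{d/e}(x;s)\K_{ce}(w;s,\sigma)\,
\Gamma(e\bu's^{\pm},\bu''s^{\pm}/e)\D s .
\end{multline}
On the other hand, \eqref{E2} for the pair $\ba'/d$ and $f=ce/d$ gives
\begin{multline}\label{step2}
Q(x;y;\ba/d)=\Gamma_m(t,A'/d^2)\,\Gamma(d\bu''x^{\pm},\ba''y^{\pm}/d)\\
\times\int\K_{d/e}(x;s)\K_{ce/d}(y;s,\sigma)\,\Gamma(e\bu's^{\pm})\D s .
\end{multline}
The two integrands are linked by two $\ell$-dimensional braid relations:
\begin{align}
\int\K_{ce}(w;s,\sigma)\K_{1/d}(w;y)\Gamma(\ba''w^{\pm})\D w
&=P\,\K_{ce/d}(y;s,\sigma)\,
\frac{\Gamma(\ba''y^{\pm}/d)}{\Gamma(\bu''s^{\pm}/e)},\label{step3}\\
\int\K_{ce/d}(y;s,\sigma)\K_d(y;w)\Gamma(\ba''y^{\pm}/d)\D y
&=P^{-1}\K_{ce}(w;s,\sigma)\,\Gamma(\ba''w^{\pm},\bu''s^{\pm}/e).\label{step4}
\end{align}
Integrate \eqref{step1} against $\K_{1/d}(w;y)\D w$, apply \eqref{step3}, and
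compare with \eqref{step2}. By \eqref{P} this is \eqref{key1}. Integrate
\eqref{step2} against $\K_d(y;w)\D y$, apply \eqref{step4}, and compare with
\eqref{step1}. This is \eqref{key2}.

To justify these steps, fix $0<t<e^2<1$ with $e>0$, and a generic $d$ with
$|d|<e$. Fix generic $\bu'$ and $\ba''/d$ in the open unit disc, which is
possible because their products are less than $1$. Let the variables that are
not integrated be generic of modulus $1$. Integrate $s$, $z$ and $y$ over $\T$,
and $w$ over a fixed curve enclosing $\ba''$ and $y^{\pm}/d$. As $p,q\to0$
through positive values, $\sigma$ stays fixed while $c,\ba',\bu''$ tend to $0$.
The points that do not tend to $0$ are $dx^{\pm}/e,ez^{\pm},e\bu'$ for $s$;
$dx^{\pm},es^{\pm},\bu'$ for $z$; $dw^{\pm},\ba''/d$ for $y$; and
$y^{\pm}/d,\ba''$ for $w$. So for small $p,q$ every contour above is
admissible. The integrands are continuous on these compact contours, and the
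order of integration may be changed. Lemma~\ref{contour}(i) completes the case
$m\geq0$.

For $m<0$, interchange $k$ and $\ell$. Apply \eqref{key1} with $(\ba,d)$
replaced by $(tc/\ba,1/d)$, and \eqref{key2} with $(\ba,d)$ replaced by
$(tcd/\ba,d)$. The claims follow by reversal and $G_m(\ba)G_m(\ba/d)=1$.
\end{proof}

\subsection{Elliptic interpolation functions}
The interpolation functions $\Ri_{\bla}(z;a,b)$, $\bla\in\Part_k^2$, are
special values of the kernel \cite[Section~3.2]{ARW}. If $t^{k-1}ab=f^2$, then
\begin{equation}\label{spec}
\K_f(z;a\langle\bla\rangle_k/f)=(pq/ab)^{2N(\bla)}\,
\frac{\Gamma(az^{\pm},bz^{\pm})}{\Gamma_k(t,ab)}\,\Ri_{\bla}(z;a,b).
\end{equation}
We also use the hybrid functions $\Ri_{\bla}(z;v_1,v_2;a,b)$,
$\bla\in\Part^2$, of \cite[Section~3.1]{ARW}. They reduce to
$\Ri_{\bla}(z;a,b)$ when $tv_1v_2=1$. For a quadruple $\ba$ we normalise them as
\[
H_{\bla}(z;\ba;v):=\frac{\Ri_{\bla}(z;a_4/t,v;a_1a_4v,a_2)}
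{\Delta^0_{\bla}(t^{k-1}a_1a_4v/a_2\,|\,t^{k-1}a_1a_4)},
\]
so that $H_{\bzero}=1$. By \cite[Theorem~3.4]{ARW}, if $t^{k-1}f^2A=pq$ then
\begin{equation}\label{hybrid}
\int\K_f(x;z)H_{\bla}(z;\ba;v)\Gamma(\ba z^{\pm})\D z
=G_k(\ba)\,\Gamma(f\ba x^{\pm})\,H_{\bla}(x;f\ba;v/f).
\end{equation}
As the proof given there shows, $H_{\bla}$ is a finite linear combination of
the $\Ri_{\bmu}(z;a_1,a_2)$. Through \eqref{spec}, identity \eqref{hybrid} is
the corresponding combination of instances of \eqref{braid}, and it holds for
the same contours. For $p,q,t>0$, the points contributed by $H_{\bla}$ are thus
positive multiples of $a_1$ and $a_2$.

\subsection{The Littlewood kernel}
For $x=(x_1,\dots,x_N)$ put
\[
\mathcal L(x):=\Gamma(-c)^N\prod_{i<l}\Gamma(-cx_i^{\pm}x_l^{\pm}).
\]
For $w=(w_1,\dots,w_k)$ put $Z_0:=(t^{1/2}w,t^{-1/2}w)$ and $Z_1:=(Z_0,v)$.

\begin{proposition}\label{Littlewood}
Let $\varepsilon\in\{0,1\}$, $d^2=-tc$ and $N=2k+\varepsilon$. Then
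\[
\int\K_d(Z_\varepsilon;x)\,\Dv(w;t^{\varepsilon+1/2}v^{\pm};t^2)\frac{\dup w}w
=\Gamma(t)^{-\varepsilon}\,\Gamma(dv^{\pm}x^{\pm})\,\mathcal L(x).
\]
\end{proposition}

\begin{proof}
The case $\varepsilon=0$ is Rains' evaluation of the Littlewood kernel
\cite[Theorem~6.13]{Rains18}, with the branches $(pqt)^{1/4}=d$ and
$(pq/t)^{1/2}=d^2/t=-c$.

Let $I$ be the integral for $\varepsilon=1$, and put $u:=v/t$ and
$\alpha:=t^{1/2}u$. We apply the even case with $(k,x,v)$ replaced by
$(k+1,(x,\xi),u)$, divide by $\Gamma(du^{\pm}\xi^{\pm})$ and let $\xi\to1/du$.
In the limit $-c\xi=d/v$ and $-c/\xi=pqu/d$, so the right-hand side tends to
\begin{equation}\label{oddR}
\Gamma(-c)\,\Gamma(dx^{\pm}/v,dux^{\pm})\,\mathcal L(x).
\end{equation}

On the left take $0<t<1<|\alpha|<1/t$, $|x_i|=1$, $p,q>0$ small, and $du\xi$
slightly less than $1$. The points $\alpha$ and $t^{-1/2}d\xi\approx1/\alpha$
lie in the annulus $t<|z|<1/t$, and all other points have modulus less than
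$t$. Choose the curve inside this annulus and move it to $\T$, one variable at
a time. Only the simple poles $\alpha^{\pm1}$ are crossed. Residues in two
variables vanish because of the factors $1/\Gamma(w_i^{\pm}w_l^{\pm})$. The
integral over $\T^{k+1}$ is regular at $\xi=1/du$ and does not contribute to
the limit. The $2(k+1)$ single residues are equal, and their sum is
\[
\frac{\Gamma(t,t^2,u^{-2})}{\Gamma(\alpha^{-2})}\int_{\T^k}
\K_d(Z_1,u;x,\xi)\,
\frac{\Gamma(t^2\alpha^{\pm}w^{\pm})}{\Gamma(\alpha^{\pm}w^{\pm})}\,
\Dv(w;\alpha,t/\alpha;t^2)\frac{\dup w}w .
\]
Apply \eqref{residue}, which holds uniformly on $\T^k$, together with
\[
\frac{\Gamma(Z_1^{\pm}/u)}{\Gamma(tZ_1^{\pm}/u)}
=\frac{\Gamma(w^{\pm}/\alpha)}{\Gamma(t^2w^{\pm}/\alpha)}\,
\frac{\Gamma(t,\alpha^{-2})}{\Gamma(t^2,u^{-2})}
\quad\text{and}\quad\Gamma(d^2)\Gamma(-c)=1 .
\]
The surviving parameters of the density are $t^2\alpha=t^{3/2}v$ and
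$t/\alpha=t^{3/2}/v$. The limit is therefore
$\Gamma(t,-c)\,\Gamma(dux^{\pm})\,I/\Gamma(dvx^{\pm})$. Equating this with
\eqref{oddR} gives the claim.
\end{proof}

\section{Proof and generalisations of Theorems~\ref{ThmA}--\ref{ThmT}}
\label{Sec_proofs}

\subsection{Elliptic $\A_n$ AFLT integrals}
Alba, Fateev, Litvinov and Tarnopolsky \cite{AFLT} evaluated the Selberg
integral with two Jack polynomials inserted. The elliptic $\A_n$ analogue for
$j=n+1$, and by reversal for $j=1$, is \cite[Theorem~4.1]{ARW}. Our next
theorem treats the remaining values of $j$. We write
$S(F;\ba_1,\dots,\ba_{n+1})$ for \eqref{S} with a function $F$ inserted, and
$\langle F\rangle$ for its quotient by $S(\ba_1,\dots,\ba_{n+1})$.

\begin{theorem}\label{AFLTA}
In Theorem~\ref{ThmA}, assume $2\leq j\leq n$ and \eqref{unimodal}. Write
$k:=k_1$, $\ell:=k_n$, $\ba_1=(a,b)$ and $tc/\ba_{n+1}=(a',b')$. For
$\bla\in\Part_k^2$ and $\bmu\in\Part_\ell^2$,
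\begin{align*}
&\big\langle\Ri_{\bla}(\zar1;a,b)\,\Ri_{\bmu}(\zar n;a',b')\big\rangle\\
&\quad=\prod_{s=2}^{n+1}\Delta^0_{\bla}(t^{k-1}a/b\,|\,t^kc^{s-1}a/\ba_s)
\prod_{r=2}^n\Delta^0_{\bmu}(t^{\ell-1}a'/b'\,|\,t^{\ell-1}c^{n-r}a'\ba_r)\\
&\qquad\times
\frac{\Delta^0_{\bmu}(t^{\ell-1}a'/b'\,|\,t^{\ell-1}c^{n-1}aa'\langle\bla\rangle_k)}
{\Delta^0_{\bmu}(t^{\ell-1}a'/b'\,|\,t^{\ell}c^{n-1}aa'\langle\bla\rangle_k)}.
\end{align*}
\end{theorem}

The transformation admits a hybrid function at each end.

\begin{theorem}\label{AFLTT}
Assume the conditions of Theorem~\ref{ThmT}. For $\bla,\bmu\in\Part^2$ and
$v,v'\in\Cs$ put
\begin{align*}
F&:=H_{\bla}(\zar1;\ba_1;v)\,H_{\bmu}(\zar n;tc/\ba_{n+1};v'),\\
\tilde F&:=H_{\bla}(\zar1;\ba_1/d;dv)\,H_{\bmu}(\zar n;tcd/\ba_{n+1};v'/d).
\end{align*}
Then
\[
S(F;\ba_1,\dots,\ba_{n+1})=S(\tilde F;\ba_1/d,\dots,\ba_{n+1}/d)
\prod_{r=1}^{n+1}G_{m_r}(\ba_r).
\]
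\end{theorem}

\subsection{Proof of Theorems~\ref{ThmA}, \ref{ThmC} and \ref{AFLTA}}
Following \cite{ARW}, we first integrate along a chain of edges carrying pairs.
For the moment let $k_0\geq0$ be arbitrary, and let $x$ and $\zar0$ have $k_0$
entries. Let $\ba_1,\dots,\ba_N$ be pairs with $t^{m_r-1}A_r=d_r^2$, where
$d_r=c^rd_0$. If all $m_r\geq0$, put $\sigma_r:=\sigma(\ba_r,d_r)$. Applying
\eqref{E1} with $f=d_1,\dots,d_N$ in turn, and then \eqref{sigma}, gives
\begin{multline}\label{chain}
\int\K_{d_0}(x;\zar0)\prod_{r=1}^NQ(\zar{r-1};\zar r;\ba_r)
\D\zar0\cdots\D\zar{N-1}
=\K_{d_N}(\zar N;x,\sigma_1,\dots,\sigma_N)\\
\times\prod_{r=1}^N\Gamma_{m_r}(t,A_r)\,\Gamma(td_rx^{\pm}/\ba_r)
\prod_{1\leq r<s\leq N}\Gamma_{m_r}(tc^{s-r}\ba_r/\ba_s).
\end{multline}
If some $m_r$ is negative, we stop at the first such $r$, and the integral
vanishes by Corollary~\ref{pair}. In each application below we exhibit a single
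curve that is admissible at every step.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Take $p,q,t,c\in(0,1)$, and let the other free parameters have generic
arguments. Every point of every integrand below is a positive multiple of $a$
or of $1/a$, for an entry $a$ of some $\ba_r$. Two points have positive product
only if they are $\tau a$ and $\tau'/a$ for the same entry. The vertex
densities have $\tau=1$ and $\tau'=tc$. The points contributed by the kernels,
such as $d_r\sigma_s^{\pm}$ for $s\leq r$, arise from these on multiplying by
nonnegative powers of $t$ and $c$. Hence $\tau\tau'\leq tc<1$, and
Lemma~\ref{contour}(ii) gives one curve for all variables and all steps.

Put $d_r:=c^{r-j+1}d$ for $r<j$, and $\bar d_s:=c^{j+1-s}/d$ for $s>j$. Apply
\eqref{chain} with $k_0=0$ to the edges $1,\dots,j-1$ and, after reversal, to
the edges $n+1,\dots,j+1$. If \eqref{unimodal} fails, the result is zero, and
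so is the right-hand side of \eqref{evalA}. Otherwise let
\[
X:=(\sigma_r)_{r<j},\qquad Y:=(\bar\sigma_s)_{s>j},\qquad
\bar\sigma_s:=\sigma(tc/\ba_s,\bar d_s).
\]
The two chains produce the factors of \eqref{evalA} whose indices are all less
than $j$ or all greater than $j$. By \eqref{key1}, the remaining integral is
\[
\iint\K_d(X;z)Q(z;w;\ba_j)\K_{1/d}(w;Y)\D z\D w
=G_{m_j}(\ba_j)\,Q(X;Y;\ba_j/d).
\]
For $r<j<s$, \eqref{sigma} evaluates the factors of $Q(X;Y;\ba_j/d)$ as
\begin{gather*}
\Gamma(tcd\sigma_r^{\pm}/\ba_j)=\Gamma_{m_r}(tc^{j-r}\ba_r/\ba_j),\qquad
\Gamma(\ba_j\bar\sigma_s^{\pm}/d)=\Gamma_{-m_s}(tc^{s-j}\ba_j/\ba_s),\\
\Gamma(c\sigma_r^{\pm}\bar\sigma_s^{\pm})
=\Gamma(tc^2\sigma_r^{\pm}/\bar d_s\ba_s)=\Gamma_{m_r}(tc^{s-r}\ba_r/\ba_s).
\end{gather*}
These are the remaining factors of \eqref{evalA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AFLTA}]
Keep the above notation and put $\bar d:=\bar d_{n+1}$, so that
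$d_1^2=t^{k-1}ab$, $\bar d^{\,2}=t^{\ell-1}a'b'$ and $d_1\bar d=c^{2-n}$. Let
$x_{\bla}:=a\langle\bla\rangle_k/d_1$ and
$y_{\bmu}:=a'\langle\bmu\rangle_\ell/\bar d$. By \eqref{spec}, the
interpolation functions combine with the first and last edges into multiples of
$\K_{d_1}(x_{\bla};\zar1)$ and $\K_{\bar d}(\zar n;y_{\bmu})$. The new points
are positive multiples of $a,b,a',b'$. No point is a positive multiple of their
reciprocals, so a common curve still exists.

Repeat the previous proof, starting the two chains from these kernels. The
result depends on $x=x_{\bla}$ and $y=y_{\bmu}$ only through the factor
\[
\Phi(x;y):=\Gamma(cx^{\pm}y^{\pm})\prod_{s=2}^n
\Gamma(tc^{s-1}d_1x^{\pm}/\ba_s)\,\Gamma(c^{n-s}\bar d\ba_sy^{\pm}).
\]
The average is therefore
\begin{equation}\label{average}
\Big(\frac{ab}{pq}\Big)^{2N(\bla)}\Big(\frac{a'b'}{pq}\Big)^{2N(\bmu)}\,
\frac{\Phi(x_{\bla};y_{\bzero})}{\Phi(x_{\bzero};y_{\bzero})}\,
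\frac{\Phi(x_{\bla};y_{\bmu})}{\Phi(x_{\bla};y_{\bzero})}.
\end{equation}
By \eqref{sigma},
$\Gamma(cx^{\pm}y_{\bzero}^{\pm})=\Gamma(tc^nd_1x^{\pm}/\ba_{n+1})$. Apply
\eqref{GammaDelta} to the first ratio, with $\xi$ running over the entries of
$tc^{s-1}d_1/\ba_s$ for $2\leq s\leq n+1$. This gives the stated
$\Delta^0_{\bla}$-factors. By \eqref{balA}, the product of $pq/\xi^2$ for fixed
$s$ is $c^4t^{-2m_s}$, $c^4d^{-4}t^{-2m_s}$ or $t^{-2m_s}$, according as $s<j$,
$s=j$ or $s>j$. The total is $c^{4(j-1)}d^{-4}t^{2k}=(pq/ab)^2$, which cancels
the first prefactor in \eqref{average}.

The second ratio is treated in the same way. The values $\xi=cx_i^{\pm1}$
contribute $t^{2k}$ to the product of $pq/\xi^2$, as the pair $\ba_1$ would. By
reversal the second prefactor cancels too. Finally,
$\Delta^0_{\bmu}(\zeta|\eta)=1/\Delta^0_{\bmu}(\zeta|pq\zeta/\eta)$ turns
$\Delta^0_{\bmu}(t^{\ell-1}a'/b'\,|\,t^{\ell-1}ca'x_{\bla}^{\pm}/\bar d)$ into
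the last factor in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $d^2=-tc$ and $d_r:=c^{r-n}d$, so that $t^{m_r-1}A_r=d_r^2$. Take
$p,q,t^{1/2},c\in(0,1)$ with $pq<t^2$, and let the other free parameters have
generic arguments. All couplings, including $ct^{-1/2}$ and $c^2/t$, lie in
$(0,1)$. The two entries of each pair have negative product. The contour
argument for Theorem~\ref{ThmA} thus applies, now with
$\tau\tau'\leq t^{1/2}c<1$ and with additional points $\tau v^{\pm1}$, where
$0<\tau<1$.

Form $Z_\varepsilon$ from $w=\zar n$. Since $(ct^{1/2})^2=pq$, we have
$\Gamma(ct^{1/2}z^{\pm}w^{\pm})=1$, and hence
\[
Q(z;Z_\varepsilon;\ba_n)=
\Gamma(tcz^{\pm}/\ba_n,\,ct^{-1/2}z^{\pm}w^{\pm},\,t^{\pm1/2}\ba_nw^{\pm})\,
\Gamma(cz^{\pm}v^{\pm},\ba_nv^{\pm})^{\varepsilon}.
\]
The integration over $\zar1,\dots,\zar{n-1}$ is therefore given by
\eqref{chain} with $k_0=0$, $N=n$ and $\zar N$ replaced by $Z_\varepsilon$. If
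some $m_r$ is negative, both sides of \eqref{evalC} vanish. Otherwise
Proposition~\ref{Littlewood} with $x=(\sigma_1,\dots,\sigma_n)$ evaluates the
last integral, and the left-hand side of \eqref{evalC} equals
\[
\Gamma(t,\ba_nv^{\pm})^{-\varepsilon}\,\mathcal L(x)
\prod_{r=1}^n\Gamma_{m_r}(t,A_r,\bb_rv^{\pm})
\prod_{r<s}\Gamma_{m_r}(t\bb_r/\bb_s).
\]
It remains to compute
$\mathcal L(x)=\prod_r\mathcal L(\sigma_r)
\prod_{r<s}\Gamma(-c\sigma_r^{\pm}\sigma_s^{\pm})$.
We have $\ba_r/d_r=\bb_r/d$ and $-c/d^2=1/t$. So \eqref{sigma} gives
$\Gamma(-c\sigma_r^{\pm}\sigma_s^{\pm})=\Gamma_{m_r}(\bb_r\bb_s/t)$, while
\[
\mathcal L(\sigma_r)=\prod_{i,l=1}^{m_r}\Gamma(-ct^{i-l})
\prod_{b\in\bb_r}\,\prod_{1\leq i<l\leq m_r}\Gamma(t^{i+l-3}b^2).
\]
Since $\Gamma(-ct^i)\Gamma(-ct^{1-i})=1$, the first product is
$\Gamma_{m_r}(-ct^{1-m_r})$. This proves \eqref{evalC}.
\end{proof}

\subsection{Proof of Theorems~\ref{ThmT} and \ref{AFLTT}}
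Theorem~\ref{ThmT} is the case $\bla=\bmu=\bzero$ of Theorem~\ref{AFLTT}.

\begin{proof}[Proof of Theorem~\ref{AFLTT}]
Take generic $p,q,t,c,d\in(0,1)$ with $tc<d$, and let the entries of the
$\ba_r$ have generic arguments subject to $A_r>0$. An entry $a$ of $\ba_r$ with
$2\leq r\leq n$ gives rise to the points $a,a/d,tc/a,tcd/a$. An entry of
$\ba_1$ gives only positive multiples of itself, and an entry of $\ba_{n+1}$
only positive multiples of its reciprocal. A positive product of two points is
thus at most $tc/d<1$. The couplings are $t,c,c^2,d$. By
Lemma~\ref{contour}(ii), one curve is admissible for all the integrals below.

Let $y^{(r)}$ be a second $k_r$-tuple of variables. By \eqref{hybrid} for the
quadruple $\ba_1/d$, and $G_{m_1}(\ba_1)G_{m_1}(\ba_1/d)=1$,
\begin{multline*}
Q(\text{--};\zar1;\ba_1)H_{\bla}(\zar1;\ba_1;v)\\
=G_{m_1}(\ba_1)\int Q(\text{--};y^{(1)};\ba_1/d)\,
H_{\bla}(y^{(1)};\ba_1/d;dv)\,\K_d(y^{(1)};\zar1)\D y^{(1)}.
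\end{multline*}
Substitute this into $S(F;\ba_1,\dots,\ba_{n+1})$. For $r=2,\dots,n$ in turn,
apply \eqref{key2} to the integral over $\zar{r-1}$. Each step makes the
replacement
\begin{multline*}
\K_d(y^{(r-1)};\zar{r-1})\,Q(\zar{r-1};\zar r;\ba_r)\D\zar{r-1}\\
\longmapsto\;G_{m_r}(\ba_r)\,Q(y^{(r-1)};y^{(r)};\ba_r/d)\,
\K_d(y^{(r)};\zar r)\D y^{(r)}.
\end{multline*}
The remaining integral over $\zar n$ is \eqref{hybrid} with $f=d$ and the
quadruple $tc/\ba_{n+1}$. It equals
\[
G_{m_{n+1}}(\ba_{n+1})\,Q(y^{(n)};\text{--};\ba_{n+1}/d)\,
H_{\bmu}(y^{(n)};tcd/\ba_{n+1};v'/d).
\]
What is left is $\prod_rG_{m_r}(\ba_r)$ times
$S(\tilde F;\ba_1/d,\dots,\ba_{n+1}/d)$, written in the variables $y^{(r)}$.
\end{proof}

We close with a limitation. A rigorous degeneration of the elliptic $\A_n$
integral to its basic and classical counterparts was left open in \cite{ARW}.
We have not carried out such a limit for the integrals of this paper either.

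\end{document}
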